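\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Ac}{Ac}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[The $3\times 3$ lemma and the octahedral axiom]{The $3\times 3$ lemma, good morphisms and the octahedral axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the two classical ways of choosing a fill-in between distinguished triangles, Verdier's $3\times 3$ lemma and Neeman's mapping cone condition. As axioms they agree: a pretriangulated category satisfies the $3\times 3$ lemma if and only if it satisfies the octahedral axiom. As conditions on a single morphism they do not, and this answers questions of Christensen and Frankland. Good morphisms need not be Verdier good, Verdier good morphisms need not be good, and Verdier goodness is invariant neither under rotation nor under homotopy. All of this already happens in the derived category of the integers and in the stable homotopy category, and we determine exactly the idempotent complete triangulated categories in which each of these properties holds. Our tool is a refinement without indeterminacy of the naturality defect product of D\'iaz Cabrera and Muro.
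\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The third axiom for triangulated categories, which goes back to D.~Puppe \cite{Pup62} and J.-L.~Verdier \cite{Ver96}, says that a commutative square $(f,g)$ between distinguished triangles can be filled in to a morphism
\begin{equation}\label{morphism}
\vcenter{\xymatrix{
X \ar[r]^{u} \ar[d]_{f} & Y \ar[r]^{v} \ar[d]_{g} & Z \ar[r]^{w} \ar[d]_{h} & \Sigma X \ar[d]^{\Sigma f} \\
X' \ar[r]^{u'} & Y' \ar[r]^{v'} & Z' \ar[r]^{w'} & \Sigma X'.}}
\end{equation}
It does not say how to choose $h$, and some choices behave badly. Two ways of singling out better ones have become standard. Verdier's \emph{$3\times 3$ lemma} \cite[Prop.~1.1.11]{BBD82} constructs a fill-in which extends to a diagram with three distinguished rows and three distinguished columns. A.~Neeman \cite{Nee91} calls a morphism of triangles \emph{good} if its mapping cone is distinguished.

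We use the word \emph{pretriangulated} for categories satisfying the first three axioms. Neeman proved that, in such a category, the existence of good fill-ins is equivalent to the octahedral axiom. The $3\times 3$ lemma follows from three applications of that axiom, but to our knowledge the converse has remained open. The obvious attempt, applying the lemma to a square with $f=\id$, returns an octahedron with one commutativity relation missing. The question has gained interest now that the octahedral axiom is known to be independent of the others \cite{CILLSZ26,HL26}.

The comparison can also be made one morphism at a time. J.~D.~Christensen and M.~Frankland \cite{CF22} call a morphism \emph{Verdier good} if it can be obtained from Verdier's construction. They show that this agrees with goodness for several classes of morphisms, for instance when $f=g=0$. They leave open whether the two notions always agree, and whether Verdier goodness is invariant under rotation, as goodness is.

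We settle both problems. For the axioms the answer is positive.

\begin{theorem}[{see Theorem \ref{three_by_three} and Remark \ref{no_idempotents}}]
A pretriangulated category satisfies the $3\times 3$ lemma if and only if it is triangulated.
\end{theorem}

For morphisms it is negative, and we can say exactly when. Write $\underline{\Mod}(\mathscr{T})$ for the stable category of finitely presented $\mathscr{T}$-modules. A morphism $k$ is \emph{regular} if $k=kk^{-}k$ for some morphism $k^{-}$.

\begin{theorem}[{see Theorems \ref{good_implies_Verdier} and \ref{Verdier_implies_good}}]
Let $\mathscr{T}$ be a triangulated category with split idempotents.
\begin{enumerate}
\item Every good morphism is Verdier good if and only if every morphism in $\underline{\Mod}(\mathscr{T})$ is regular.
\item Every Verdier good morphism is good if and only if every distinguished triangle in $\mathscr{T}$ is contractible. The same condition is equivalent to the invariance of Verdier goodness under rotation, and to its invariance under homotopy.
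\end{enumerate}
\end{theorem}

The method comes from work of J.~D\'iaz Cabrera and F.~Muro \cite{DCM26}. A theorem of A.~Heller \cite{Hel68} encodes a pretriangulation in a natural isomorphism $\delta$ on the homotopy category of acyclic complexes. They attach to $\delta$ a secondary operation, the naturality defect product, and prove that it vanishes exactly when the octahedral axiom holds. Their operation, like the obstruction of P.~He and B.~Le \cite{HL26}, decides whether a good fill-in exists. We need to know \emph{which} fill-ins are good, and this information lies in the indeterminacy of the product. We recover it as a cohomology class attached to the difference of two fill-ins. The computations with cones and homotopies in Section \ref{sec:operation} are adapted from the proof of \cite[Prop.~4.9]{DCM26}. A related Hochschild cohomology class was studied in \cite{Mur20}.

The paper is arranged in the following way. Section \ref{sec:heller} collects what we need from \cite{Hel68} and \cite{DCM26}. In Section \ref{sec:operation}, we define the refined operation and use it to describe all good fill-ins of a square. Section \ref{sec:octahedral} contains the proof of the first theorem, and Section \ref{sec:verdier} that of the second. We close with examples in Section \ref{sec:examples}.

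\section{On a theorem by Heller}\label{sec:heller}

Let $\mathscr{T}$ be a pretriangulated category with split idempotents. As usual, we take its suspension $\Sigma$ to be an automorphism. We follow the conventions of \cite[\S\S 3--4]{DCM26}.

The category $\Mod\mathscr{T}$ of finitely presented contravariant functors is abelian Frobenius, and its projectives are the representables $\widehat{X}=\mathscr{T}(-,X)$. A complex $A$ over $\mathscr{T}$ is \emph{acyclic} if $\widehat{A}$ is exact. For two acyclic complexes, we write $\hom(A,B)$ for the complex of graded maps, with differential $\partial\phi=d\phi-(-1)^{|\phi|}\phi d$, and $H^*(A,B)$ for its cohomology. The groups $H^0(A,B)$ are the morphisms of the homotopy category $\underline{\Ac}(\mathscr{T})$, and taking $0$-cocycles is a triangulated equivalence
$$Z^0\colon \underline{\Ac}(\mathscr{T})\longrightarrow\underline{\Mod}(\mathscr{T}).$$

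The mapping cone of a chain map $\kappa\colon A\to B$ with class $k$ is given by
$$C(\kappa)^n=A^{n+1}\oplus B^n,\qquad d=\begin{pmatrix}-d&0\\ \kappa&d\end{pmatrix}.$$
The inclusion and the projection define classes $i\in H^0(B,C(\kappa))$ and $p\in H^1(C(\kappa),A)$. The sequence $k,i,p$ induces long exact sequences on $H^*$ in both variables.

A complex $A$ is \emph{periodic} if $A^{n+3}=\Sigma A^n$ and $d^{n+3}=\Sigma d^n$ for all $n$. For a graded map $\phi$ between periodic complexes, we set
$$(T\phi)^n=\Sigma^{-1}(\phi^{n+3}).$$
The operator $T$ preserves degrees, composition and $\partial$. We say that $\phi$ is \emph{periodic} if $T\phi=\phi$.

A distinguished triangle $X\to Y\to Z\to\Sigma X$ determines a periodic acyclic complex with $X,Y,Z$ in degrees $-1,0,1$. Such complexes are called \emph{exact triangles}. A morphism of triangles $(f,g,h)$ is the same as a periodic chain map $\kappa$, and it is \emph{good} if $C(\kappa)$ is an exact triangle. Two morphisms of triangles are \emph{homotopic} if they differ by $\partial s$ for a \emph{periodic} $s$. An exact triangle is \emph{contractible} if it is zero in $\underline{\Ac}(\mathscr{T})$. Unless stated otherwise, the components of a morphism $\kappa\colon A\to B$ of exact triangles are named as in \eqref{morphism}.

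Note that $Z^0(A)$ is the image of $\widehat{u}$ and that $Z^0(\kappa)$ is a restriction of $\widehat{g}$. Hence all fill-ins of a square have the same class in $H^0(A,B)$. By (TR1), every acyclic complex is isomorphic in $\underline{\Ac}(\mathscr{T})$ to an exact triangle. By (TR3), every class of degree $0$ between exact triangles contains a morphism of triangles.

The functors $\Sigma$ and $[3]$ act on graded maps by $(\Sigma\phi)^n=\Sigma(\phi^n)$ and $(\phi[3])^n=(-1)^{|\phi|}\phi^{n+3}$. For a periodic complex $C$, let $\tilde\delta_C\colon\Sigma C\to C[3]$ be the chain isomorphism with $\tilde\delta_C^n=(-1)^n\id$.

\begin{theorem}[{\cite[Thm.~16.4]{Hel68}, \cite[Thm.~3.1 and \S 4]{DCM26}}]\label{heller}
There are isomorphisms $\delta_C\colon\Sigma C\to C[3]$ in $\underline{\Ac}(\mathscr{T})$, natural with respect to cohomology classes of all degrees, such that a periodic acyclic complex $C$ is an exact triangle if and only if $\delta_C=[\tilde\delta_C]$.
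\end{theorem}

For a periodic acyclic complex $C$, define $\theta_C\in H^0(C,C)$ by $\delta_C=[\tilde\delta_C]\circ\Sigma\theta_C$. Thus $C$ is an exact triangle if and only if $\theta_C=1$.

\begin{lemma}\label{theta}
Let $\phi\colon C\to C'$ be a cocycle of any degree between periodic acyclic complexes. Then $\theta_{C'}\circ[\phi]=[T\phi]\circ\theta_C$. In particular, $T$ acts as the identity on $H^*(A,B)$ if $A$ and $B$ are exact triangles.
\end{lemma}

\begin{proof}
For every graded map $\phi$ we have
\begin{equation}\label{T_and_shift}
\phi[3]\circ\tilde\delta_C=\tilde\delta_{C'}\circ\Sigma(T\phi),
\end{equation}
since both sides are $(-1)^{n+|\phi|}\phi^{n+3}$ in degree $n$. Substitute this in the equation $\delta_{C'}\circ\Sigma[\phi]=[\phi[3]]\circ\delta_C$ and cancel $\tilde\delta_{C'}$ and $\Sigma$.
\end{proof}

We now recall the \emph{naturality defect product} \cite[Def.~2.2]{DCM26}. Choose a chain map $\bar\delta$ representing $\delta$ at each acyclic complex and put $D(\phi)=\bar\delta\circ\Sigma\phi-\phi[3]\circ\bar\delta$. Let $\kappa\colon A\to B$ and $\lambda\colon B\to Q$ be chain maps with $\lambda\kappa=\partial s$, and pick $x,y$ such that $\partial x=D(\kappa)$ and $\partial y=D(\lambda)$. The product $\langle[\lambda],[\kappa]\rangle_\delta$ is the class of the cocycle
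$$D(s)-y\circ\Sigma\kappa-\lambda[3]\circ x$$
in $H^{-1}(\Sigma A,Q[3])$ modulo the classes which factor through $\Sigma\kappa$ or $\lambda[3]$. It does not depend on the choices. Whether it vanishes depends only on the isomorphism class of the diagram $A\to B\to Q$ in $\underline{\Ac}(\mathscr{T})$; see \cite[Props.~2.3 and 2.7]{DCM26}.

\begin{theorem}[{\cite[Thm.~4.11]{DCM26}}]\label{dcm}
The category $\mathscr{T}$ is triangulated if and only if $\langle i,k\rangle_\delta$ vanishes for every morphism of exact triangles, where $k$ is its class and $i$ is the class of the inclusion into its mapping cone.
\end{theorem}

\section{The operation}\label{sec:operation}

\subsection{Definition}

Let $A$ and $B$ be exact triangles. A morphism of triangles $\epsilon\colon A\to B$ is \emph{null} if its class in $H^0(A,B)$ is zero. This is weaker than being homotopic to zero, because the homotopy is not required to be periodic. A \emph{correction} is a morphism of triangles of the form $(0,0,e)$. Corrections are null, and two fill-ins of the same square differ by a correction. Following \cite{CF22}, a correction is a \emph{lightning flash} if $e=v'\varphi w$ for some $\varphi\colon\Sigma X\to Y'$.

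\begin{definition}\label{defect}
Let $\epsilon\colon A\to B$ be a null morphism of exact triangles, and choose $\eta$ with $\partial\eta=\epsilon$. The \emph{defect} of $\epsilon$ is
$$\langle\epsilon\rangle=[\eta-T\eta]\in H^{-1}(A,B).$$
\end{definition}

The map $\eta-T\eta$ is a cocycle because $T\epsilon=\epsilon$. Another choice of $\eta$ differs by a cocycle, so the defect is well defined by Lemma \ref{theta}.

\begin{remark}\label{refinement}
On exact triangles we can take $\bar\delta=\tilde\delta$, and then $D(\phi)=\tilde\delta\circ\Sigma(\phi-T\phi)$ by \eqref{T_and_shift}. If $\kappa$ and $\lambda$ are morphisms of exact triangles and $\lambda\kappa$ is null, we can therefore take $x=y=0$ above. Hence $\langle[\lambda],[\kappa]\rangle_\delta$ is the coset of $[\tilde\delta]\circ\Sigma\langle\lambda\kappa\rangle$. In this sense, the defect removes the indeterminacy of the product.
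\end{remark}

\subsection{Properties}

\begin{proposition}\label{properties}
Let $A$ and $B$ be exact triangles.
\begin{enumerate}
\item The defect is additive, and $\langle\lambda\epsilon\kappa\rangle=[\lambda]\circ\langle\epsilon\rangle\circ[\kappa]$ for any morphisms of exact triangles $\kappa$ and $\lambda$ for which the composition is defined.
\item Every element of $H^{-1}(A,B)$ is the defect of a correction.
\item A null morphism has zero defect if and only if it is homotopic to zero.
\item A correction has zero defect if and only if it is a lightning flash.
\end{enumerate}
\end{proposition}

\begin{proof}
Part $(1)$ holds because $\partial(\lambda\eta\kappa)=\lambda\epsilon\kappa$ and $T$ fixes $\kappa$ and $\lambda$.

For any graded map $x$, the equation $\eta-T\eta=x$ is the recurrence $\eta^{n+3}=\Sigma(\eta^n-x^n)$. It has a unique solution with $\eta^{-1}=\eta^0=\eta^1=0$. Let $x$ be a cocycle of degree $-1$ and put $\epsilon=\partial\eta$. Then $\epsilon-T\epsilon=\partial x=0$, so $\epsilon$ is periodic. Its components $\epsilon^n=d\eta^n+\eta^{n+1}d$ vanish for $n=-1,0$. Thus $\epsilon$ is a correction with defect $[x]$, which proves $(2)$.

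In $(3)$, a periodic $\eta$ clearly gives zero defect. Conversely, suppose $\eta-T\eta=\partial\omega$ and solve $\omega'-T\omega'=\omega$. Then $\eta-\partial\omega'$ is periodic and its boundary is $\epsilon$.

For $(4)$, the lightning flash $(0,0,v'\varphi w)$ is the boundary of the periodic map with $s^0=0$, $s^1=0$ and $s^2=v'\varphi$. Conversely, if $(0,0,e)=\partial s$ with $s$ periodic, then
$$u's^0+s^1v=0,\qquad v's^1+s^2w=e,\qquad w's^2+\Sigma(s^0u)=0.$$
By the first equation, $(-s^0,s^1)$ is a commutative square between the distinguished triangles $(v,w,-\Sigma u)$ and $(u',v',w')$. A fill-in $t\colon\Sigma X\to Z'$ satisfies $tw=v's^1$ and $w't=\Sigma(s^0u)$. Hence $w'(s^2+t)=0$, so $s^2+t=v'\varphi$ for some $\varphi$. Finally, $e=(s^2+t)w=v'\varphi w$.
\end{proof}

Let $\kappa\colon A\to B$ be a chain map with class $k$ and let $\epsilon=\partial\eta$. There is a chain isomorphism
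\begin{equation}\label{cone_iso}
\phi\colon C(\kappa+\epsilon)\longrightarrow C(\kappa),\qquad \phi^n=\begin{pmatrix}\id&0\\ \eta^{n+1}&\id\end{pmatrix},
\end{equation}
compatible with $i$ and $p$. Therefore, the subgroup
$$N(k)=\{x\in H^{-1}(A,B)\mid i\circ x\circ p=0\}$$
depends only on $k$. Since $ik=0$ and $kp=0$, we have
\begin{equation}\label{N_contains}
k\circ H^{-1}(A,A)+H^{-1}(B,B)\circ k\subseteq N(k).
\end{equation}
If $k=0$, then $i$ is a split monomorphism and $p$ is a split epimorphism, so $N(0)=0$.

\begin{proposition}\label{good_criterion}
Let $\kappa\colon A\to B$ be a good morphism with class $k$ and let $\epsilon\colon A\to B$ be a null morphism. Then
$$\theta_{C(\kappa+\epsilon)}=1+i\circ\langle\epsilon\rangle\circ p.$$
In particular, $\kappa+\epsilon$ is good if and only if $\langle\epsilon\rangle\in N(k)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{theta} to \eqref{cone_iso}. Since $\theta_{C(\kappa)}=1$, the class $\theta_{C(\kappa+\epsilon)}$ is represented by
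$$(T\phi)^{-1}\phi=\begin{pmatrix}\id&0\\ \eta-T\eta&\id\end{pmatrix}.$$
\end{proof}

The zero morphism is good, so every morphism of triangles which factors through a contractible exact triangle is good. Taking $\kappa=0$ also shows that a correction is good if and only if it is a lightning flash, a result from \cite{CF22}. We will also use the elementary facts that isomorphisms are good, and that goodness is preserved by direct sums, by composition with isomorphisms and by rotation in either direction.

\section{The octahedral axiom}\label{sec:octahedral}

We say that $\mathscr{T}$ \emph{satisfies the $3\times 3$ lemma} if every commutative square is the upper left corner of a diagram
$$\xymatrix@R=1.5pc{
X \ar[r] \ar[d] & Y \ar[r] \ar[d] & Z \ar[r] \ar[d] & \Sigma X \ar[d] \\
X' \ar[r] \ar[d] & Y' \ar[r] \ar[d] & Z' \ar[r] \ar[d] & \Sigma X' \ar[d] \\
X'' \ar[r] \ar[d] & Y'' \ar[r] \ar[d] & Z'' \ar[r] \ar[d] & \Sigma X'' \ar[d] \\
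\Sigma X \ar[r] & \Sigma Y \ar[r] & \Sigma Z \ar[r] & \Sigma^2X }$$
of the following kind. The first three rows and columns are distinguished, and the last row and column are the suspensions of the first ones. All squares commute except for the lower right one, which anticommutes.

A distinguished triangle is determined up to isomorphism by its first morphism, so we can prescribe the first two rows. The first three rows then form morphisms of exact triangles
$$A\overset{\kappa}{\longrightarrow}B\overset{\lambda}{\longrightarrow}Q$$
with $\lambda\kappa=0$ on the nose. By Remark \ref{refinement}, their naturality defect product vanishes. This is of little use in general, since $Q$ need not be related to the mapping cone of $\kappa$. The two are homotopy equivalent if the columns split, but we have no control over the fill-in provided by the lemma. We get around this by enlarging the square so that \emph{all} of its fill-ins split.

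Given a morphism of exact triangles $\kappa_0\colon A\to B$, let $\iota\colon A\to I=C(\id_A)$ be the inclusion and put
$$B^+=B\oplus I,\qquad \kappa_0^+=\begin{pmatrix}\kappa_0\\ \iota\end{pmatrix}\colon A\longrightarrow B^+.$$
The complex $I$ is a contractible exact triangle, so $B^+$ is an exact triangle.

\begin{lemma}\label{padding}
Let $\kappa\colon A\to B^+$ be a morphism of triangles which agrees with $\kappa_0^+$ in degrees $-1$ and $0$. Then $\kappa$ is a split monomorphism in every degree.
\end{lemma}

\begin{proof}
The projection $\rho^n\colon B^n\oplus A^{n+1}\oplus A^n\to A^n$ is a retraction of $\kappa_0^+$ in degree $n$. Hence it is a retraction of $\kappa^n$ for $n=-1,0,2$, and by periodicity it remains to consider $\kappa^1$. Since $\kappa^1v=d\kappa^0=(\kappa_0^+)^1v$, we have $\rho^1\kappa^1v=v$. Thus $\id_Z-\rho^1\kappa^1=tw$ for some $t\colon\Sigma X\to Z$. On the other hand, $w=\rho^2\kappa^2w=\rho^2d\kappa^1$. It follows that $(\rho^1+t\rho^2d)\kappa^1=\id_Z$.
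\end{proof}

\begin{theorem}\label{three_by_three}
The following are equivalent:
\begin{enumerate}
\item $\mathscr{T}$ is triangulated.
\item $\mathscr{T}$ satisfies the $3\times 3$ lemma.
\item Every commutative square between exact triangles $A$ and $B$ has a fill-in $\kappa$ with the following property. There is a morphism of exact triangles $\lambda\colon B\to Q$ such that each sequence $A^n\to B^n\to Q^n$ is part of a distinguished triangle.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is \cite[Prop.~1.1.11]{BBD82}, and $(2)\Rightarrow(3)$ is clear.

Assume $(3)$, and let $\kappa_0\colon A\to B$ be a morphism of exact triangles with class $k$. Apply $(3)$ to the square formed by the components of $\kappa_0^+$ in degrees $-1$ and $0$. We obtain morphisms of exact triangles $\kappa\colon A\to B^+$ and $\lambda\colon B^+\to Q$. By Lemma \ref{padding}, each $\kappa^n$ is a split monomorphism, so
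\begin{equation}\label{split_sequence}
0\longrightarrow A\overset{\kappa}{\longrightarrow}B^+\overset{\lambda}{\longrightarrow}Q\longrightarrow 0
\end{equation}
is split exact in every degree. It therefore extends to a distinguished triangle in $\underline{\Ac}(\mathscr{T})$. Moreover, $[\kappa]=[\kappa_0^+]$, and the projection $B^+\to B$ is an isomorphism in $\underline{\Ac}(\mathscr{T})$. Hence the diagram $A\to B^+\to Q$ is isomorphic in that category to
$$A\overset{k}{\longrightarrow}B\overset{i}{\longrightarrow}C(\kappa_0).$$
Since $\lambda\kappa=0$, its defect is zero. By Remark \ref{refinement}, the product $\langle[\lambda],[\kappa]\rangle_\delta$ vanishes, and so does $\langle i,k\rangle_\delta$. Theorem \ref{dcm} now gives $(1)$.
\end{proof}

\begin{remark}\label{no_idempotents}
Theorem \ref{three_by_three} also holds if idempotents do not split. In any pretriangulated category, periodic complexes with a periodic contraction are exact triangles, and exact triangles are closed under direct sums and summands \cite[\S\S 1.2--1.3]{Nee01}. Thus Lemma \ref{padding} and the construction of \eqref{split_sequence} remain valid. Let $\kappa'\colon A\to B$ be the first component of $\kappa$. We have sequences of periodic chain maps
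$$0\to I\to C(\kappa)\to Q\to 0,\qquad 0\to I\to C(\kappa)\to C(\kappa')\to 0,$$
which are split exact in every degree. Both split as sequences of periodic complexes, because $I$ has a periodic contraction. Hence $C(\kappa')\oplus I\cong Q\oplus I$ is an exact triangle, and $\kappa'$ is a good fill-in of the square underlying $\kappa_0$. The existence of good fill-ins implies the octahedral axiom by \cite[Prop.~1.4.6]{Nee01}.
\end{remark}

\begin{corollary}
The $3\times 3$ lemma does not follow from the first three axioms. It fails in each of the pretriangulated categories of \cite{CILLSZ26} and \cite{HL26} which is not triangulated.
\end{corollary}

\section{Verdier good morphisms}\label{sec:verdier}

In this section, $\mathscr{T}$ is triangulated, so every square has a good fill-in \cite[Thm.~1.8]{Nee91}. Consider a square $(f,g)$ between exact triangles $A$ and $B$. Complete its \emph{diagonal} $gu=u'f$ to an exact triangle
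$$L\colon\quad X\overset{gu}{\longrightarrow}Y'\overset{\tilde v}{\longrightarrow}W\overset{\tilde w}{\longrightarrow}\Sigma X.$$

\begin{definition}[{\cite{CF22}}]\label{Verdier_good}
A morphism $\kappa\colon A\to B$ is \emph{Verdier good} if $\kappa=\beta\alpha$ for morphisms of triangles
$$\alpha=(\id_X,g,m)\colon A\to L,\qquad \beta=(f,\id_{Y'},m')\colon L\to B$$
such that $\alpha$ is part of an octahedron for the composition $gu$ and $\beta$ is part of an octahedron for the composition $u'f$. Explicitly, there are distinguished triangles $(g,g',g'')$ and $(f,f',f'')$, and morphisms of triangles
$$(u,\id_{Y'},r)\colon L\to(g,g',g''),\qquad (\id_X,u',r')\colon(f,f',f'')\to L,$$
such that $(m,r,\Sigma v\circ g'')$ and $(r',m',\Sigma f'\circ w')$ are distinguished.
\end{definition}

The choice of $L$ is irrelevant, since octahedra can be transported along isomorphisms of triangles. A good morphism of the form $\alpha$ or $\beta$ is always part of an octahedron as above. This is how Neeman derives the octahedral axiom; see the proofs of \cite[Lem.~1.4.3 and Prop.~1.4.6]{Nee01} and their duals. Consequently,
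\begin{equation}\label{sufficient}
\text{$\beta\alpha$ is Verdier good whenever $\alpha$ and $\beta$ are good.}
\end{equation}

The classes $a=[\alpha]$ and $b=[\beta]$ depend only on the square and on $L$, and $k=ba$. The module $Z^0(L)$ is the image of $\widehat{gu}$, so
\begin{equation}\label{image}
Z^0(A)\longrightarrow Z^0(L)\longrightarrow Z^0(B)
\end{equation}
is the factorization of $Z^0(\kappa)$ through its image.

\begin{lemma}\label{Verdier_defect}
Consider a commutative square as above.
\begin{enumerate}
\item If $\kappa$ and $\kappa'$ are Verdier good fill-ins, then
$$\langle\kappa'-\kappa\rangle\in b\circ H^{-1}(A,L)+H^{-1}(L,B)\circ a.$$
\item If the diagonal is zero, then every Verdier good fill-in is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\kappa=\beta\alpha$ and $\kappa'=\beta'\alpha'$. Then $\kappa'-\kappa=\beta'(\alpha'-\alpha)+(\beta'-\beta)\alpha$, where both differences are corrections. Part $(1)$ now follows from Proposition \ref{properties}. In part $(2)$, the fill-in factors through $L$, which is contractible.
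\end{proof}

For an object $Y$, let $E_Y$ be the contractible triangle $Y\overset{\id}{\to}Y\to 0\to\Sigma Y$.

\begin{theorem}\label{good_implies_Verdier}
The following are equivalent:
\begin{enumerate}
\item Every good morphism of exact triangles is Verdier good.
\item Every morphism in $\underline{\Mod}(\mathscr{T})$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
We identify $\underline{\Mod}(\mathscr{T})$ with $\underline{\Ac}(\mathscr{T})$ by means of $Z^0$.

Assume $(1)$. Any morphism in $\underline{\Ac}(\mathscr{T})$ is isomorphic to the class $k_1$ of a morphism of exact triangles $\kappa_1\colon A_1\to B_1$. We will show that $k_1$ is regular.

We can suppose that $Z^0(\kappa_1)$ is an epimorphism, by adding to $A_1$ the summand $E_{X'}$ with the morphism $(\id,u',0)\colon E_{X'}\to B_1$. After changing its third component, we can also suppose that $\kappa_1$ is good. Let $p_1\in H^1(C(\kappa_1),A_1)$ be the projection. Choose a morphism of exact triangles $\kappa_2\colon A_2\to B_2$ whose class $k_2$ is isomorphic to the corresponding morphism $C(\kappa_1)\to A_1[1]$. This means that
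$$k_2=x\circ p_1\circ\psi$$
for invertible classes $\psi\in H^0(A_2,C(\kappa_1))$ and $x\in H^{-1}(A_1,B_2)$. Dually to what we did before, we can suppose that $Z^0(\kappa_2)$ is a monomorphism and that $\kappa_2$ is good.

Consider the good morphism
$$\kappa=\kappa_1\oplus\kappa_2\colon A_1\oplus A_2\longrightarrow B_1\oplus B_2,$$
and regard $x$ as an off-diagonal class of degree $-1$ between its source and target. The only possibly non-zero component of $i\circ x\circ p$ is $i_2xp_1=i_2k_2\psi^{-1}=0$, where $i_2$ is the inclusion into $C(\kappa_2)$. Hence $x\in N(k)$. Let $\epsilon$ be a correction with defect $x$. By Proposition \ref{good_criterion}, $\kappa+\epsilon$ is good. Thus $\kappa$ and $\kappa+\epsilon$ are both Verdier good.

Take $L=L_1\oplus L_2$, so that $a=a_1\oplus a_2$, $b=b_1\oplus b_2$ and $k_j=b_ja_j$. By \eqref{image}, the classes $b_1$ and $a_2$ are invertible. Lemma \ref{Verdier_defect} shows that $x$ is the sum of a class factoring through $b_2=k_2a_2^{-1}$ and a class factoring through $a_1=b_1^{-1}k_1$. In other words,
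$$x=k_2s+tk_1$$
for some $s\in H^{-1}(A_1,A_2)$ and $t\in H^{-1}(B_1,B_2)$. Compose with $k_1x^{-1}$ on the left. Since $k_1x^{-1}k_2=k_1p_1\psi=0$, we get $k_1=k_1(x^{-1}t)k_1$. This proves $(2)$.

Now assume $(2)$ and let $\kappa\colon A\to B$ be good. Choose good morphisms $\alpha=(\id,g,m)$ and $\beta=(f,\id,m')$, and put $x=\langle\beta\alpha-\kappa\rangle$. By Proposition \ref{good_criterion},
$$\theta_{C(\beta\alpha)}=1+ixp.$$
There are periodic chain maps
$$C(\alpha)\xrightarrow{\ \id\oplus\beta\ }C(\beta\alpha)\xrightarrow{\ \alpha\oplus\id\ }C(\beta),$$
and the two outer complexes are exact triangles. Lemma \ref{theta} applied to these maps gives
\begin{equation}\label{two_relations}
i\,x\,p_\alpha=0,\qquad i_\beta\,x\,p=0,
\end{equation}
where $p_\alpha$ is the projection from $C(\alpha)$ and $i_\beta$ is the inclusion into $C(\beta)$.

Choose classes $k^-,a^-,b^-$ witnessing the regularity of $k,a,b$, and set
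$$\pi=1-k^-k,\qquad \pi'=1-a^-a,\qquad \rho=1-kk^-,\qquad \rho'=1-bb^-.$$
We have $k\pi=0$, $a\pi'=0$, $\rho k=0$ and $\rho'b=0$. Hence $\pi,\pi',\rho,\rho'$ factor through $p,p_\alpha,i,i_\beta$ respectively, and \eqref{two_relations} yields
$$\rho x\pi'=0,\qquad \rho'x\pi=0.$$
Since $k=ba$, we also have $\pi\pi'=\pi'$ and $\rho'\rho=\rho'$. The class $x'=\rho x\pi$ therefore satisfies $x'\pi'=0$ and $\rho'x'=0$. This says that $x'=bya$, where $y=b^-x'a^-$. Moreover, $x-x'=k(k^-x)+(\rho xk^-)k$. Altogether,
$$x=bx_1+x_2a,\qquad\text{where}\quad x_1=a(k^-x)+ya,\quad x_2=(\rho xk^-)b.$$
By \eqref{N_contains}, $x_1\in N(a)$ and $x_2\in N(b)$.

Let $\epsilon_1$ and $\epsilon_2$ be corrections with defects $x_1$ and $x_2$. The morphisms $\alpha'=\alpha-\epsilon_1$ and $\beta'=\beta-\epsilon_2$ are good by Proposition \ref{good_criterion}. The correction
$$\beta'\alpha'-\kappa=(\beta\alpha-\kappa)-\beta'\epsilon_1-\epsilon_2\alpha$$
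has defect $x-bx_1-x_2a=0$, so it is a lightning flash $(0,0,v'\varphi w)$. This equals $\beta'\circ(0,0,\tilde v\varphi w)$, because the second component of $\beta'$ is the identity. Finally, $\alpha''=\alpha'-(0,0,\tilde v\varphi w)$ is still good and $\kappa=\beta'\alpha''$. By \eqref{sufficient}, $\kappa$ is Verdier good.
\end{proof}

The opposite implication fails for a different reason. The two octahedra in Definition \ref{Verdier_good} are chosen independently, so we can insert an automorphism of $L$ between them.

\begin{theorem}\label{Verdier_implies_good}
The following are equivalent:
\begin{enumerate}
\item Every exact triangle is contractible.
\item Every Verdier good morphism is good.
\item The rotation $(g,h,\Sigma f)$ of a Verdier good morphism $(f,g,h)$ is Verdier good.
\item Every morphism homotopic to a Verdier good morphism is Verdier good.
\end{enumerate}
\end{theorem}

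\begin{proof}
If $(1)$ holds, then every morphism of exact triangles is good. It is also Verdier good by Theorem \ref{good_implies_Verdier}, since $\underline{\Mod}(\mathscr{T})=0$. This gives $(2)$, $(3)$ and $(4)$.

Suppose that $R=(u,v,w)$ is an exact triangle which is not contractible, and let $R'=(v,w,-\Sigma u)$ be its rotation. We have morphisms of triangles
$$j=(u,\id,0)\colon R\to E_Y,\qquad q=(\id,v,0)\colon E_Y\to R',\qquad \omega=(0,0,w)\colon R\to R'.$$
The correction $\omega$ is not a lightning flash. Indeed, if $w=w\varphi w$, then the image of $\widehat{w}$ would be a direct summand of $\widehat{\Sigma X}$, hence projective, and $R$ would be contractible. Therefore $\langle\omega\rangle\neq 0$. Define
\begin{equation}\label{counterexample}
\kappa=\begin{pmatrix}j&0\\ \omega&q\end{pmatrix}\colon R\oplus E_Y\longrightarrow E_Y\oplus R'.
\end{equation}

The diagonal of $\kappa$ is $u\oplus v$, so we can take $L=R\oplus R'$. We have $\kappa=\beta\alpha$ for
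$$\alpha=\begin{pmatrix}\id&0\\ \omega&\id\end{pmatrix}\begin{pmatrix}\id&0\\ 0&q\end{pmatrix},\qquad \beta=\begin{pmatrix}j&0\\ 0&\id\end{pmatrix}.$$
These have the form required in Definition \ref{Verdier_good}. They are good, since $j$ and $q$ are good and the left factor of $\alpha$ is an automorphism. By \eqref{sufficient}, $\kappa$ is Verdier good.

Write $\kappa=(j\oplus q)+\epsilon$, where $\epsilon$ is the correction whose only non-zero entry is $\omega$. The morphism $j\oplus q$ is homotopic to zero and $\langle\epsilon\rangle\neq 0$. As $N(0)=0$, Proposition \ref{good_criterion} shows that neither $\kappa$ nor $\epsilon$ is good. Thus $(2)$ fails.

The diagonal of the rotation of $\kappa$ is $w\circ(v\ \ 0)=0$. This rotation is not good, so it is not Verdier good by Lemma \ref{Verdier_defect}. Thus $(3)$ fails. For the same reason, $\epsilon$ is not Verdier good. Since it is homotopic to $\kappa$, $(4)$ fails too.
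\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A Verdier good morphism which is not good}

In the derived category of $\mathbb{Z}$, take for $R$ the triangle
$$\mathbb{Z}\overset{2}{\longrightarrow}\mathbb{Z}\overset{v}{\longrightarrow}\mathbb{Z}/2\overset{w}{\longrightarrow}\Sigma\mathbb{Z}.$$
It is not contractible, since $w\neq 0$ and $\Hom(\Sigma\mathbb{Z},\mathbb{Z}/2)=0$. The morphism \eqref{counterexample} is
$$\xymatrix@C=3pc@R=2.4pc{
\mathbb{Z}\oplus\mathbb{Z} \ar[r]^{2\oplus 1} \ar[d]_{2\oplus 1} & \mathbb{Z}\oplus\mathbb{Z} \ar[r]^-{(v\ \ 0)} \ar[d]_{1\oplus v} & \mathbb{Z}/2 \ar[r]^-{\begin{psmallmatrix}w\\ 0\end{psmallmatrix}} \ar[d]_{w} & \Sigma\mathbb{Z}\oplus\Sigma\mathbb{Z} \ar[d]^{2\oplus 1} \\
\mathbb{Z}\oplus\mathbb{Z} \ar[r]_-{1\oplus v} & \mathbb{Z}\oplus\mathbb{Z}/2 \ar[r]_-{(0\ \ w)} & \Sigma\mathbb{Z} \ar[r]_-{\begin{psmallmatrix}0\\ -2\end{psmallmatrix}} & \Sigma\mathbb{Z}\oplus\Sigma\mathbb{Z}. }$$
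It is Verdier good and not good, and its rotation is not Verdier good.

\subsection{Categories where both implications fail}

\begin{proposition}
Let $\mathscr{T}$ be a triangulated category with split idempotents. Suppose that the endomorphism ring $\Lambda$ of some object $X$ is a commutative domain which is not a field. Then $\mathscr{T}$ has good morphisms which are not Verdier good, and Verdier good morphisms which are not good.
\end{proposition}

\begin{proof}
Let $r\in\Lambda$ be neither zero nor a unit, and let $M$ be the cokernel of $r^2\colon\widehat{X}\to\widehat{X}$. By the Yoneda lemma, $\End(M)=\Lambda/(r^2)$. Moreover, $\Hom(M,\widehat{X})$ is the annihilator of $r^2$ in $\Lambda$, which is zero. An endomorphism of $M$ which factors through a projective also factors through $\widehat{X}\to M$. Hence $\Lambda/(r^2)$ is the endomorphism ring of $M$ in $\underline{\Mod}(\mathscr{T})$ as well. The element $r$ is not regular in this ring, because $r\notin(r^2)$. In particular, $\underline{\Mod}(\mathscr{T})\neq 0$. Now apply Theorems \ref{good_implies_Verdier} and \ref{Verdier_implies_good}.
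\end{proof}

This covers the derived category of every commutative domain which is not a field. Taking for $X$ the sphere spectrum, it also covers the stable homotopy category and its subcategory of finite spectra.

\subsection{A category where only one implication holds}

Let $\mathscr{T}$ be the category of finitely generated free $\mathbb{Z}/4$-modules with the triangulation of Muro, Schwede and Strickland \cite{MSS07}. Then $\Mod\mathscr{T}$ is the category of finitely generated $\mathbb{Z}/4$-modules, and $\underline{\Mod}(\mathscr{T})$ is that of finite-dimensional $\mathbb{F}_2$-vector spaces. The latter is non-zero and all of its morphisms are regular. Hence every good morphism in $\mathscr{T}$ is Verdier good, but not conversely.

\end{document}
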